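# Universal and epi-universal locally nilpotent groups, and a problem of Plotkin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal{LN}_\lambda$ be the class of locally nilpotent groups of cardinality at most $\lambda$. Göbel, Shelah and Wallutis showed that it has an epi-universal member if $\lambda=\lambda^{<\lambda}$, and no universal member if $\lambda=\lambda^{\aleph_0}$. We strengthen both theorems.

Epi-universal members exist whenever, for each $\mu<\lambda$, the functions $\mu\to\omega$ are dominated by $\lambda$ many of them. This covers all strong limit cardinals, and under GCH all infinite cardinals. In Easton's models the condition is also necessary. Universal members do not exist if $\aleph_0<\lambda<2^{\aleph_0}$. The proof applies to locally finite groups and answers a question of Shelah about $\aleph_1$.

We also show that Plotkin's Problem 3.47 in the Kourovka Notebook has a negative answer, contrary to an earlier claim: some locally nilpotent group of cardinality at most $2^{\aleph_1}$ is not an image of a torsion-free locally nilpotent group. No such example has cardinality at most $\aleph_1$. Under the hypothesis of our existence theorem, the epi-universal group can be chosen torsion-free exactly when $\lambda\le\aleph_1$.

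## Introduction

A member of a class of groups is *universal* if every member embeds in it, and *epi-universal* if every member is a homomorphic image of it. Göbel, Shelah and Wallutis [GSW] studied both notions for $\mathcal{LN}_\lambda$.

Adapting work of Grossberg and Shelah [GrS] on locally finite groups, they excluded universal members when $\lambda=\lambda^{\aleph_0}$. Shelah [S1] later proved that no group of cardinality $\lambda$ contains all locally finite groups of that cardinality if $\mu^+<\lambda<2^\mu$ with $\mu,\lambda$ regular. In [S2] he asks whether there can be a universal locally finite group in $\aleph_1<2^{\aleph_0}$, and lists the singular cardinals below the continuum as open. Theorem 1.3 settles both cases negatively, for locally finite and for locally nilpotent groups. In particular, ZFC excludes universal members in every $\aleph_n$ with $1\le n<\omega$. We do not settle the question in [S2] about $\beth_\omega$.

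Our main concern is the dual notion. The existence theorem [GSW, Theorem 2.8] assumes $\lambda=\lambda^{<\lambda}$, and we know of no later improvement. That assumption fails for every singular cardinal, and consistently for every uncountable cardinal. We reduce the problem to an equivalent statement about colourings of finite sets, and prove existence under a weaker hypothesis, which holds for a proper class of cardinals in ZFC (Theorem 2.3). In Easton's models it is exactly the right hypothesis (Theorem 2.5).

It is also asserted in [GSW, Proposition 2.5 and Corollary 2.7] that the groups constructed there are torsion-free. This would answer affirmatively Plotkin's question [KN, 3.47], whether every locally nilpotent group is an image of a torsion-free one. Both assertions are false: Theorem 3.3 gives a counterexample to Plotkin's question in ZFC. To our knowledge, the earlier positive results concern periodic groups (Levich and Tokarenko [LT]) and countable groups (attributed to Romanovskii). We obtain a positive answer in cardinality $\aleph_1$, and below the continuum under Martin's axiom (Theorem 3.7). This determines when our epi-universal groups can be torsion-free (Theorem 3.8). A final section treats other local classes.

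Linear maps and permutations act on the right. We put $[g,h]=g^{-1}h^{-1}gh$, and longer commutators are left-normed. The lower central series starts with $\gamma_1(G)=G$, and $\operatorname{cl}G$ is the nilpotency class. The cardinal $\lambda$ is always infinite.

## §1 Universal groups below the continuum

We construct $2^{\aleph_0}$ groups of cardinality $\lambda$, of which at most $\lambda$ embed in any one group of cardinality $\lambda$. The counting argument is modelled on one of Kojman and Shelah [KS, §1] for a particular relational theory. The new point is to realize a suitable forbidden configuration in groups.

**Construction 1.1** Let $K$ be $\mathbb F_p$ or $\mathbb Q$, and let $S\subseteq\omega$. Put
$$R=K[\varepsilon_\xi:\xi<\lambda]/(\varepsilon_\xi^2:\xi<\lambda).$$
This commutative algebra has the basis $\varepsilon_E=\prod_{\xi\in E}\varepsilon_\xi$, where $E\subseteq\lambda$ is finite. Form the free $R$-modules
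$$V_0=\bigoplus_{i<\omega}y_iR,\qquad V=y_*R\oplus V_0 .$$
Define $R$-linear maps $P,A,B$ of $V$, all killing $y_*$, by
$$y_iP=\begin{cases}y_i&i\text{ odd}\\0&i\text{ even,}\end{cases}\qquad y_iA=y_{i+1},\qquad y_iB=\begin{cases}0&i\in S\\y_i&i\notin S.\end{cases}$$
Define a $K$-linear map $D$ by $(y_*\varepsilon_E)D=y_{|E|}$ and $V_0D=0$. Let $Q$ be the group generated by $r=1+D$ and the maps
$$s_\xi=1+\varepsilon_\xi(1-P),\quad t_\xi=1+\varepsilon_\xi P,\quad a_\xi=1+\varepsilon_\xi A,\quad b_\xi=1+\varepsilon_\xi B\qquad(\xi<\lambda).$$
The group $H_S=V\rtimes Q$ has cardinality $\lambda$.

Any finite subset of $H_S$ lies in some $V\rtimes Q_E$, where $Q_E$ is generated by $r$ and the generators with index in a finite set $E$. The ideal $J=(\varepsilon_\xi:\xi\in E)$ is nilpotent, and $Q_E$ acts trivially on the factors of the finite chain
$$V\supseteq VJ+V_0\supseteq VJ^2+V_0\supseteq\dots\supseteq V_0\supseteq V_0J\supseteq V_0J^2\supseteq\dots\supseteq0 .$$
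Hence $H_S$ is locally nilpotent. It is a locally finite $p$-group if $K=\mathbb F_p$, and torsion-free if $K=\mathbb Q$.

Put $u_\xi=s_\xi t_\xi$, which is multiplication by $1+\varepsilon_\xi$. For all $\xi,\zeta$ we have
$$[s_\xi,t_\zeta]=[u_\xi,a_\zeta]=[u_\xi,b_\zeta]=1.\tag{1}$$
For $v\in V$ and $g\in Q$, the commutator $[v,g]$ is the vector $v(g-1)$. So for distinct $\xi_0,\dots,\xi_n$,
$$[y_0,a_{\xi_1},\dots,a_{\xi_n},b_{\xi_0}]\ne1\quad\text{if }n\notin S,\tag{2}$$
$$[y_*,u_{\xi_1},\dots,u_{\xi_n},r]=y_n.\tag{3}$$
This completes the construction. □

In any group, say that a sequence $(g_0,\dots,g_n)$ *fits* a quadruple $(s,t,a,b)$ if

* $[g_i,g_{i+1}]=1$ and $[g_i,a]=[g_{i+1},st]$ for $i<n$;
* $[g_i,t]=1$ for even $i\le n$, and $[g_i,s]=1$ for odd $i\le n$;
* $[g_n,b]=1$.

If $n\in S$, then $(y_0,\dots,y_n)$ fits every $(s_\xi,t_\xi,a_\xi,b_\xi)$. The next result provides a converse that holds in every overgroup.

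**Proposition 1.2** *In an arbitrary group, let $(s_\xi,t_\xi,a_\xi,b_\xi)$, $\xi\in X$, be quadruples satisfying (1), where $u_\xi=s_\xi t_\xi$. If $(g_0,\dots,g_n)$ fits all of them, then $[g_0,a_{\xi_1},\dots,a_{\xi_n},b_{\xi_0}]=1$ for all $\xi_0,\dots,\xi_n\in X$.*

**Proof.** Let $\Sigma$, $T$, $U$ be generated by the $s_\xi$, the $t_\xi$ and the $u_\xi$, respectively. Put $W_i=\langle g_i^u:u\in U\rangle$. Since $[\Sigma,T]=1$ and $U\le\Sigma T$, we have $W_i\le\langle g_i,\Sigma\rangle$ for even $i$, and $W_i\le\langle g_i,T\rangle$ for odd $i$. For consecutive indices these larger groups commute elementwise. Thus $[W_i,W_{i+1}]=1$.

For $i<n$ and $u\in U$,
$$[g_i^u,a_\xi]=[g_i,a_\xi]^u=[g_{i+1},u_\xi]^u\in W_{i+1}.$$
By the identity $[vw,a]=[v,a]^w[w,a]$, the elements $w\in W_i$ with $[w,a_\xi]\in W_{i+1}$ form a subgroup, which is therefore $W_i$. Hence $[g_0,a_{\xi_1},\dots,a_{\xi_n}]\in W_n$. Finally, $b_{\xi_0}$ centralizes $g_n$ and $U$, so it centralizes $W_n$. □

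**Theorem 1.3** *Let $\aleph_0<\lambda<2^{\aleph_0}$ and let $p$ be a prime. No group of cardinality $\lambda$ contains copies of all locally finite $p$-groups of cardinality $\lambda$. The same holds for torsion-free locally nilpotent groups in place of locally finite $p$-groups.*

**Proof.** Fix $K$ and a group $G$ of cardinality $\lambda$. Write $G$ as the union of an increasing chain of subgroups $G_\alpha$ ($\alpha<\lambda$), each of cardinality less than $\lambda$. Suppose that $H_S$ embeds in $G$, and identify it with its image.

Some $G_\alpha$ contains $y_*$, $r$ and infinitely many $u_\xi$. This is clear if $\operatorname{cf}\lambda>\omega$. Otherwise countably many of the $G_\alpha$ cover the uncountably many $u_\xi$, and it follows again. By (3), this $G_\alpha$ contains every $y_n$.

Let $n\notin S$. By (2) and Proposition 1.2, a sequence in $G_\alpha^{n+1}$ starting with $y_0$ fits $(s_\xi,t_\xi,a_\xi,b_\xi)$ for at most $n$ indices $\xi$. As $n$ ranges over $\omega\setminus S$, there are fewer than $\lambda$ such sequences altogether. Choose $\xi$ for which none of them fits. Then
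$$S=\{n:\text{some sequence in }G_\alpha^{n+1}\text{ starting with }y_0\text{ fits }(s_\xi,t_\xi,a_\xi,b_\xi)\}.$$
So $S$ is determined by $\alpha$ and five elements of $G$. Therefore $H_S$ embeds in $G$ for at most $\lambda$ sets $S$. □

Further cardinals can be reached through linear orders.

**Lemma 1.4** *If $\mathcal{LN}_\lambda$ has a universal member $G$, then there is a universal linear order of cardinality $\lambda$.*

**Proof.** Fix a maximal chain of normal subgroups of $G$, and let $N_g$ be its least member containing $g$. Chief factors of locally nilpotent groups are central [R, 12.1.6]. Hence $N_{[g,h]}\subsetneq N_g$ for $g\ne1$.

Let $L$ be a linear order of cardinality $\lambda$. Take the $\mathbb F_2$-space with basis $v_l$ ($l\in L$), and extend it by the group generated by the elementary transvections $v_l\mapsto v_l+v_k$ ($k<l$). The resulting group is in $\mathcal{LN}_\lambda$, and for $k<l$ the element $v_k$ has the form $[v_l,h]$. After embedding this group in $G$, the map $l\mapsto N_{v_l}$ embeds $L$ in the chain $\{N_g:g\in G\}$. □

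**Corollary 1.5** *An uncountable $\lambda$ admits no universal member of $\mathcal{LN}_\lambda$ in any of the following cases:*

(a) *$\lambda<(2^{\aleph_0})^{+\omega}$;*

(b) *$\operatorname{cf}\lambda>\omega$ and the singular cardinal hypothesis holds;*

(c) *$\lambda$ is regular, and is not the successor of a strong limit $\mu$ of cofinality $\omega$ with $2^\mu>\mu^+$.*

*In cases (a) and (b) there is no universal locally finite group of cardinality $\lambda$ either.*

**Proof.** In (a) and (b), either $\lambda<2^{\aleph_0}$ or $\lambda=\lambda^{\aleph_0}$. Theorem 1.3 covers the first alternative. The second is covered by [GSW, Theorem 1.3] and [GrS].

For (c), suppose there is a universal member. The same results give $2^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$. The least $\mu$ with $\mu^{\aleph_0}>\lambda$ is then uncountable of cofinality $\omega$, so $\mu<\lambda<2^\mu$. By [KS, Theorem 3.10], a regular $\lambda$ carries no universal linear order if $\kappa^+<\lambda<2^\kappa$ for some $\kappa$. Lemma 1.4 therefore yields $\lambda=\mu^+$, and $2^\nu\le\lambda$ for all $\nu<\mu$. For infinite $\nu<\mu$ we get $(2^\nu)^{\aleph_0}\le\lambda$, whence $2^\nu<\mu$. This is the excluded case. □

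## §2 The cardinals with an epi-universal group

We use the following groups from [GSW].

**Definition 2.1** *Let $M$ be a set. For $U\subseteq M$, let $F_U$ be the free group on $\{x_m:m\in U\}$. For an increasing function $c:[M]^{<\omega}\to\omega$, let $\operatorname{Fr}(M,c)$ be the quotient of $F_M$ by the normal closure of all $\gamma_{c(U)+1}(F_U)$ with $U$ finite.*

This group is locally nilpotent. Since $c$ is increasing, it has the following mapping property.

$(*)$ Let $V\subseteq M$, and let $g_m$ ($m\in V$) be elements of a group with $\operatorname{cl}\langle g_m:m\in U\rangle\le c(U)$ for all finite $U\subseteq V$. Then there is a homomorphism on $\operatorname{Fr}(M,c)$ sending $x_m$ to $g_m$ for $m\in V$, and to $1$ otherwise.

Call $c:[M]^{<\omega}\to\omega$ *$\lambda$-dominant* if $|M|=\lambda$ and, for every $d:[\lambda]^{<\omega}\to\omega$, there is an injection $f:\lambda\to M$ such that
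$$d(U)\le c(f[U])\quad\text{whenever }|U|\ge2 .$$

**Proposition 2.2** *The class $\mathcal{LN}_\lambda$ has an epi-universal member if and only if there is a $\lambda$-dominant function.*

**Proof.** Let $c$ be $\lambda$-dominant. By enlarging it, we may assume that it is increasing and positive. Given $H=\{h_\alpha:\alpha<\lambda\}\in\mathcal{LN}_\lambda$, put $d(U)=\operatorname{cl}\langle h_\alpha:\alpha\in U\rangle$ and choose $f$ for $d$. By $(*)$, the assignment $x_{f(\alpha)}\mapsto h_\alpha$ extends to an epimorphism $\operatorname{Fr}(M,c)\to H$.

For the converse we need groups of large class in which proper sets of generators give small class. For $k\ge2$ consider
$$g_i=1+tE_{i,i+1}\in GL_k(\mathbb Z[t])\qquad(i\in\mathbb Z/k).$$
A proper subset of size $l$ generates a group of class at most $l$, because any product of $l+1$ of the corresponding matrix units vanishes. The whole group contains $1+t^{k-1}E_{1,k}$ and $1+tE_{k,1}$. At $t=2$ these generate a free group of rank two, by Sanov's theorem. So the whole group is not solvable. Its reductions modulo $t^N$ are thus nilpotent groups of unbounded derived length.

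Let $d$ be given. For each finite $U\subseteq\lambda$ with $|U|\ge2$, choose such a reduction $\Gamma_U$, with generators indexed by $U$ and derived length at least $d(U)$. Choose an increasing $d'$ with $d'(U)\ge|U|$ for all $U$, and $d'(U)\ge\operatorname{cl}\Gamma_U$ for $|U|\ge2$. By $(*)$, the subgroup $\langle x_\alpha:\alpha\in U\rangle$ of $H=\operatorname{Fr}(\lambda,d')$ maps onto $\Gamma_U$. Hence its derived length, and so its class, is at least $d(U)$. The $x_\alpha$ are distinct in $H$.

Now let $G$ be epi-universal, and put $c(X)=\operatorname{cl}\langle X\rangle$ for finite $X\subseteq G$. Map $G$ onto $H$ and let $f(\alpha)$ be a preimage of $x_\alpha$. Then $f$ is as required for $d$. □

Let $\mathfrak d(\mu)$ be the least size of a family of functions $\mu\to\omega$ that is cofinal in the pointwise order. Thus $\mathfrak d(\aleph_0)$ is the dominating number $\mathfrak d$. We have $\mathfrak d(\mu)\le2^\mu$ for infinite $\mu$, and $\mathfrak d(\mu)\le\aleph_0$ for finite $\mu$.

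**Theorem 2.3** *If $\mathfrak d(\mu)\le\lambda$ for every $\mu<\lambda$, then $\mathcal{LN}_\lambda$ has an epi-universal member.*

**Proof.** For $\alpha<\lambda$ choose a pointwise cofinal family $\mathcal D_\alpha$ of functions $[\alpha+1]^{<\omega}\to\omega$, with $|\mathcal D_\alpha|\le\lambda$. Let
$$M=\{(\alpha,e):\alpha<\lambda,\ e\in\mathcal D_\alpha\}.$$
Put $c(\emptyset)=0$. If $X\subseteq M$ is finite and nonempty, and $U$ is its set of first coordinates, put
$$c(X)=\max\{e(U\cap(\alpha+1)):(\alpha,e)\in X\}.$$
Given $d$, choose $e_\alpha\in\mathcal D_\alpha$ above the restriction of $d$ to $[\alpha+1]^{<\omega}$, and put $f(\alpha)=(\alpha,e_\alpha)$. For every nonempty finite $U$,
$$c(f[U])\ge e_{\max U}(U)\ge d(U).$$
So $c$ is $\lambda$-dominant, and Proposition 2.2 applies. □

**Corollary 2.4** *The class $\mathcal{LN}_\lambda$ has an epi-universal member whenever $2^{<\lambda}=\lambda$. This includes every strong limit $\lambda$, and under GCH every $\lambda$. It also has one if $\lambda=\aleph_1=\mathfrak d$.* □

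The condition $2^{<\lambda}=\lambda$ is the classical one for the existence of special models. The last clause goes beyond it: it applies after adding any number of random reals to a model of CH.

We next show that the hypothesis of Theorem 2.3 cannot be dropped. The argument adapts the familiar use of Cohen forcing against universal models (compare [KS, Appendix]). Recall Easton's theorem ([E]; see [J, Chapter 15]). Assume GCH, and let $E$ be a nondecreasing function from regular cardinals to cardinals with $\operatorname{cf}E(\kappa)>\kappa$. The Easton product adding $E(\kappa)$ Cohen subsets to each regular $\kappa$ preserves cofinalities and forces $2^\kappa=E(\kappa)$. For singular $\mu$, it makes $2^\mu$ the least cardinal $\ge2^{<\mu}$ of cofinality greater than $\mu$.

**Theorem 2.5** *In each of these Easton models, $\mathcal{LN}_\lambda$ has an epi-universal member if and only if $2^{<\lambda}=\lambda$.*

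**Proof.** By Corollary 2.4 we may suppose that $\mu<\lambda<2^\mu$. Then $\kappa<\lambda<E(\kappa)$ for some regular $\kappa$. Indeed, $\mu$ or $\mu^+$ will do, unless $\mu$ is singular and $\lambda=\mu^+$. In that case the formula for $2^\mu$ gives $2^{<\mu}>\lambda$, and some regular $\kappa<\mu$ will do.

Let $W$ be the extension by the factors above $\kappa$. The remaining forcing has the $\kappa^+$-chain condition in $W$. Present its $\kappa$-th factor as the set of partial functions $E(\kappa)\times\kappa\times\omega\to2$ of size less than $\kappa$. For $j<E(\kappa)$ and $i<\kappa$, let $r_j(i)$ be the least $n$ for which the generic function has value $1$ at $(j,i,n)$.

Let $W_j$ be the extension of $W$ obtained by omitting only column $j$ of this factor. A condition mentions fewer than $\kappa$ values of $i$. So, by density, no function $\kappa\to\omega$ in $W_j$ lies pointwise above $r_j$.

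Suppose that $c:[\lambda]^{<\omega}\to\omega$ is $\lambda$-dominant. By the chain condition, $c\in W_j$ for all but at most $\lambda$ columns $j$. Choose distinct such columns $j(\beta)$ for $\kappa\le\beta<\kappa^+$. Take $d$ with
$$d(\{i,\beta\})=r_{j(\beta)}(i)\qquad(i<\kappa\le\beta<\kappa^+),$$
and choose $f$ for $d$. A name for $f\restriction\kappa$ needs at most $\kappa$ columns, so $f\restriction\kappa\in W_{j(\beta)}$ for some $\beta$. Then $i\mapsto c(\{f(i),f(\beta)\})$ belongs to $W_{j(\beta)}$ and lies above $r_{j(\beta)}$. This is a contradiction. □

## §3 Torsion-free covers

A *cover* of $G$ will mean a torsion-free locally nilpotent group that maps onto $G$.

The obstruction to covers comes from square roots. We use the following facts about the Mal'cev completion $P^{\mathbb Q}$ of a torsion-free nilpotent group $P$ (see [H]). It is a group of the same class, containing $P$, in which roots exist and are unique. Each of its elements has a positive power in $P$. Homomorphisms of torsion-free nilpotent groups extend to their completions.

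**Lemma 3.1** *For every $k\ge2$ there are an even integer $e>0$ and a word $w(X,Z)$ with the following properties.*

(a) *In any group, $w(x,z)=x^e[x,z]^{e/2}$ whenever $\operatorname{cl}\langle x,z\rangle\le2$.*

(b) *Let $x,y,z$ lie in a torsion-free nilpotent group, with $\operatorname{cl}\langle x,z\rangle\le k$ and $\operatorname{cl}\langle y,z\rangle\le k$. Then*
$$\operatorname{cl}\langle w(x,z),w(y,z)\rangle\le\operatorname{cl}\langle x,y\rangle .$$

**Proof.** Let $F$ be free nilpotent of class $k$ on $X,Z$. Choose an even $e>0$ such that the $e$-th power of $Z^{-1/2}XZ^{1/2}\in F^{\mathbb Q}$ lies in $F$, and let $w$ represent that power.

In (b), extend the two evaluation maps on $F$ to the completions. This gives
$$w(x,z)=z^{-1/2}x^ez^{1/2},\qquad w(y,z)=z^{-1/2}y^ez^{1/2}.$$
So these elements generate a group isomorphic to $\langle x^e,y^e\rangle$.

For the generators of the free nilpotent group of class two, the same formula gives $w(x,z)=x^e[x^e,z^{1/2}]=x^e[x,z]^{e/2}$. This proves (a). □

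We now find finite groups that violate the inequality in (b) by an arbitrarily large margin.

**Lemma 3.2** *Let $m\ge1$, $q=2^m$ and $n<\omega$. There is a finite 2-group $T(m,n)$ with elements $x,y,z$ such that*

(a) *$\operatorname{cl}\langle x,z\rangle\le2$, $[y,z]=1$ and $\operatorname{cl}\langle x,y\rangle\le q^{q+1}$;*

(b) *$\operatorname{cl}\langle x^e[x,z]^{e/2},\,y^e\rangle>n$ for every even $e$ with $0<e<q$.*

**Proof.** Define permutations of $\Omega=(\mathbb Z/q)^2$ by
$$(i,j)x=(i+1,j),\qquad(i,j)z=(i,i+j).$$
Their commutator $v=[x,z]$ sends $(i,j)$ to $(i,j+1)$ and commutes with both. So $D=\langle x,z\rangle$ is a finite 2-group of class two. The element $\tau=v^{q/2}$ is a central involution without fixed points.

Let $L$ have generators $g_\sigma$ ($\sigma\in\Omega$) and relations
$$g_\sigma^q=1,\qquad[g_\sigma,g_{\sigma'}]=1\quad\text{unless }\sigma'=\sigma\tau .$$
Since $\tau$ is central, $D$ acts on $L$ by permuting the generators. The group $L$ is a direct product of copies of $C_q*C_q$, one for each orbit of $\tau$. A free product of finite 2-groups is residually a finite 2-group [Gru], so $L$ is residually nilpotent.

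Put $o=(0,0)$. The involutions $g_o^{q/2}$ and $g_{o\tau}^{q/2}$ generate an infinite dihedral group, which is not nilpotent. Choose $N$ so that its image in the finite 2-group $L/\gamma_N(L)$ has class greater than $n$. Put
$$T(m,n)=(L/\gamma_N(L))\rtimes D,\qquad y=g_o .$$

As $z$ fixes $o$, it commutes with $y$. The conjugates $y^{x^i}=g_{(i,0)}$ commute with one another, so $|\langle x,y\rangle|\le q^{q+1}$. This gives (a).

For (b), let $2^a$ be the largest power of two dividing $e$. Then $1\le a<m$, and
$$(x^ev^{e/2})^{2^{m-a}}=\tau,\qquad(y^e)^{2^{m-a-1}}=g_o^{q/2}.$$
Hence the subgroup in (b) contains the image of the dihedral group. □

**Theorem 3.3** *There is a locally nilpotent group of cardinality $\mathfrak d(\aleph_1)\le2^{\aleph_1}$ which is not a homomorphic image of any torsion-free locally nilpotent group.*

**Proof.** Let $\mathcal H$ be a pointwise cofinal family of functions $\{(\alpha,\beta):\alpha<\beta<\omega_1\}\to\omega$, of size $\mathfrak d(\aleph_1)$. For each $\beta<\omega_1$ fix an injection $\alpha\mapsto m(\alpha,\beta)$ of $\beta$ into the positive integers.

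Let $M$ be the disjoint union of $\omega_1$ and $\mathcal H$. For $\alpha<\beta<\omega_1$ put
$$c(\{\alpha,\beta\})=q^{q+1},\quad\text{where }q=2^{m(\alpha,\beta)} .$$
Let $c$ have value $2$ on all other subsets of $M$ of size at most two. By recursion on size, extend $c$ to an increasing function on $[M]^{<\omega}$ such that
$$c(\{\alpha,\beta,h\})\ge\operatorname{cl}T(m(\alpha,\beta),h(\alpha,\beta))\qquad(\alpha<\beta<\omega_1,\ h\in\mathcal H).$$
Put $G=\operatorname{Fr}(M,c)$. By $(*)$ and Lemma 3.2(a), each such triple gives a homomorphism
$$\varphi_{\alpha\beta h}:G\to T(m(\alpha,\beta),h(\alpha,\beta)),\qquad x_\alpha\mapsto x,\quad x_\beta\mapsto y,\quad x_h\mapsto z .$$

Suppose that $P$ is a cover of $G$, and choose preimages $p_i\in P$ of the generators $x_i$ ($i\in M$). First choose $h\in\mathcal H$ with
$$h(\alpha,\beta)\ge\operatorname{cl}\langle p_\alpha,p_\beta\rangle\quad\text{for all }\alpha<\beta<\omega_1 .$$
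Next choose $k\ge2$ and an uncountable $X\subseteq\omega_1$ with $\operatorname{cl}\langle p_\alpha,p_h\rangle\le k$ for all $\alpha\in X$. Let $e$ and $w$ be given by Lemma 3.1 for this $k$. Finally choose $\beta\in X$ with $X\cap\beta$ infinite, and then $\alpha\in X\cap\beta$ with $2^{m(\alpha,\beta)}>e$.

Lemma 3.1(b), applied in $\langle p_\alpha,p_\beta,p_h\rangle$, shows that
$$\langle w(p_\alpha,p_h),\,w(p_\beta,p_h)\rangle$$
has class at most $h(\alpha,\beta)$. Map this subgroup to $G$ and apply $\varphi_{\alpha\beta h}$. By Lemma 3.1(a) the image is $\langle x^e[x,z]^{e/2},y^e\rangle$. By Lemma 3.2(b) this has class greater than $h(\alpha,\beta)$, a contradiction. □

In particular $\operatorname{Fr}(M,c)$ can have torsion, contrary to [GSW, Proposition 2.5]. The proof given there computes the lower central layers of the relation subgroup after discarding conjugates of relators. This is not legitimate for relators of smaller weight than the layer. For example, the consequence $[x_0,x_1,x_2]$ of a relator $[x_0,x_1]$ is lost. Theorems 1.3 and 2.8 of [GSW] do not depend on that proposition.

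We turn to positive results. Write $\bar\gamma_s(\Gamma)$ for the preimage in $\Gamma$ of the torsion subgroup of $\Gamma/\gamma_s(\Gamma)$. It is a fully invariant subgroup.

**Lemma 3.4** *Let $A_1,A_2$ be finitely generated torsion-free nilpotent groups. Every homomorphism $\varphi$ from $A_1*A_2$ to a nilpotent group kills some $\bar\gamma_s(A_1*A_2)$.*

**Proof.** A finitely generated nilpotent group is residually finite and has finite torsion subgroup. It therefore embeds in the product of a torsion-free nilpotent group and finitely many finite groups of prime power order. So we may assume that the target is a finite $p$-group $T$. Choose $n\ge2$ with $\Delta^n=0$, where $\Delta$ is the augmentation ideal of $\mathbb F_pT$. Let $l\ge1$ bound the classes of $A_1$ and $A_2$, and put $t=nl$.

Let $A$ be either factor, let $I$ be the augmentation ideal of $\mathbb ZA$, and put $J=\mathbb ZA\cap(\mathbb QI)^t$. Then $I/J$ is additively torsion-free and $(I/J)^t=0$. We claim that $J\subseteq I^n$.

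By Jennings' theorem ([Jen]; see [H, §7]), there are $a_1,\dots,a_r\in A$ and weights $1\le w_i\le l$ with the following properties. Every element of $A$ has the form $a_1^{z_1}\cdots a_r^{z_r}$ with $z_i\in\mathbb Z$. Each $a_i-1$ lies in $(\mathbb QI)^{w_i}$. The monomials
$$(a_1-1)^{k_1}\cdots(a_r-1)^{k_r}$$
of weight $\sum k_iw_i<t$ are linearly independent modulo $(\mathbb QI)^t$.

By the binomial expansion, each element of $\mathbb ZA$ is congruent modulo $I^t$ to an integral combination of monomials. For an element of $J$, only monomials of weight at least $t$ can occur. These have at least $n$ factors, which proves the claim.

Let $R_1,R_2$ be the rings $I/J$ belonging to $A_1,A_2$. Their coproduct, as rings without identity, is the direct sum of the alternating tensor products of $R_1$ and $R_2$. Let $\mathfrak n$ be its quotient by the summands of length at least $n$. Then $\mathfrak n$ is additively torsion-free and $\mathfrak n^{nt}=0$. Hence $1+\mathfrak n$ is a torsion-free nilpotent group.

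By the claim and $\Delta^n=0$, the map $\varphi$ induces a ring homomorphism $\mathfrak n\to\Delta$. So $\varphi$ factors through the natural homomorphism $A_1*A_2\to1+\mathfrak n$, and the lemma follows. □

Fix a locally nilpotent group $G$ and an epimorphism $\pi:F_M\to G$. For $V\subseteq M$, let $\rho_V$ be the retraction of $F_M$ onto $F_V$ that kills the other generators.

**Definition 3.5** *An* approximation *on $U\subseteq M$ is a normal subgroup $N$ of $F_U$ such that $N\le\ker\pi$, the group $F_U/N$ is torsion-free and locally nilpotent, and $\rho_V(N)\subseteq N$ for all $V\subseteq M$. For $V\subseteq U$ we say that $N$* extends *its* restriction *$N\cap F_V$.*

Restrictions of approximations are approximations. So are unions of families directed under extension. The trivial subgroup is an approximation on any set with at most one element. An approximation on $M$ yields a cover of $G$.

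**Lemma 3.6** *Let $N_1,N_2$ be approximations on finite sets $U_1,U_2$, with the same restriction $N_0$ to $U_0=U_1\cap U_2$. Then they have a common extension on $U=U_1\cup U_2$.*

**Proof.** Put $P_i=F_{U_i}/N_i$. The retraction $\rho_{U_0}$ gives $P_i=A_i\rtimes P_0$ for $i=1,2$, with $A_i$ finitely generated, torsion-free and nilpotent. Let $\Gamma$ be the quotient of $F_U$ by the normal closure of $N_1\cup N_2$. Then
$$\Gamma=P_1*_{P_0}P_2=B\rtimes P_0,\qquad B=A_1*A_2 .$$
The map $\pi$ induces $\varphi:\Gamma\to G$ with nilpotent image. By Lemma 3.4, $\varphi$ kills some $C=\bar\gamma_s(B)$. The group $\Gamma/C=(B/C)\rtimes P_0$ is torsion-free.

It is also nilpotent. Indeed, $B/C$ is nilpotent, and so is $\Gamma/B'$, which embeds in $P_1/A_1'\times P_2/A_2'$. Now apply P. Hall's criterion [R, 5.2.10]: if $Y$ is normal in $X$, and $Y$ and $X/Y'$ are nilpotent, then $X$ is nilpotent.

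Choose $t$ greater than the classes of $\Gamma/C$, $P_1$ and $P_2$. Let $N$ be the preimage of $\bar\gamma_t(\Gamma)$ in $F_U$. Since $\bar\gamma_t(\Gamma)\le C$, we have $N\le\ker\pi$. Each $\rho_V$ induces an endomorphism of $\Gamma$, and so preserves $N$. Thus $N$ is an approximation. Finally, $\Gamma$ retracts onto $P_i$, so $\bar\gamma_t(\Gamma)\cap P_i\le\bar\gamma_t(P_i)=1$. Hence $N$ extends $N_1$ and $N_2$. □

**Theorem 3.7** *If $\lambda\le\aleph_1$, or if $\mathrm{MA}(\lambda)$ holds, then every $G\in\mathcal{LN}_\lambda$ has a cover in $\mathcal{LN}_\lambda$.*

**Proof.** Take $M=\lambda$. Suppose first that $\lambda\le\aleph_1$. We build approximations on the ordinals $\alpha\le\lambda$, each extending the earlier ones, with unions at limits. Let $N$ be given on $\alpha<\lambda$. Write $\alpha$ as an increasing union of finite sets $U_n$, with $U_0=\emptyset$. Let $N_0$ be the trivial approximation on $\{\alpha\}$. By Lemma 3.6, choose successively $N_{n+1}$ on $U_{n+1}\cup\{\alpha\}$ extending both $N_n$ and $N\cap F_{U_{n+1}}$. Then $\bigcup_nN_n$ extends $N$ to $\alpha+1$.

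Now assume $\mathrm{MA}(\lambda)$, and order the approximations on finite sets by extension. Each finite set carries only countably many, because finitely generated nilpotent groups are finitely presented. The $\Delta$-system lemma and Lemma 3.6 therefore give the countable chain condition. By Lemma 3.6 again, the approximations whose domain contains a given $\alpha<\lambda$ are dense. The union of a filter meeting these $\lambda$ dense sets is an approximation on $M$. □

We can now state the main result in full.

**Theorem 3.8** *Suppose that $\mathfrak d(\mu)\le\lambda$ for all $\mu<\lambda$; for instance, let $2^{<\lambda}=\lambda$. Then $\mathcal{LN}_\lambda$ has an epi-universal member. It has a torsion-free epi-universal member if and only if $\lambda\le\aleph_1$.*

**Proof.** Existence is Theorem 2.3. If $\lambda\le\aleph_1$, Theorem 3.7 gives a cover of an epi-universal member, and this cover is again epi-universal. If $\lambda>\aleph_1$, then $\mathfrak d(\aleph_1)\le\lambda$, so $\mathcal{LN}_\lambda$ contains the group of Theorem 3.3. □

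**Corollary 3.9** *The least cardinality of a locally nilpotent group without a cover lies between $\aleph_2$ and $2^{\aleph_1}$. It equals $\aleph_2$ under GCH, and $2^{\aleph_0}$ under $\mathrm{MA}+\neg\mathrm{CH}$. Hence Plotkin's question for groups of cardinality $\aleph_2$ is independent of ZFC.*

**Proof.** Combine Theorems 3.3 and 3.7. Note that $\mathrm{MA}+\neg\mathrm{CH}$ implies $2^{\aleph_1}=2^{\aleph_0}$, and is consistent with $2^{\aleph_0}>\aleph_2$. □

## §4 Other local classes

Following [GSW, §3], let $\mathcal V_0\subseteq\mathcal V_1\subseteq\cdots$ be varieties of groups. Let $\mathcal{LV}_\lambda$ consist of the groups of cardinality at most $\lambda$ in which each finitely generated subgroup lies in some $\mathcal V_n$.

**Theorem 4.1** *If $\mathfrak d(\mu)\le\lambda$ for all $\mu<\lambda$, then $\mathcal{LV}_\lambda$ has an epi-universal member. Moreover, for arbitrary $\lambda$, the locally solvable groups of cardinality at most $\lambda$ have an epi-universal member if and only if $\mathcal{LN}_\lambda$ does.*

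**Proof.** In Definition 2.1, replace $\gamma_{c(U)+1}(F_U)$ by the verbal subgroup of $F_U$ belonging to $\mathcal V_{c(U)}$. Replace the class of a group by the least $n$ for which it lies in $\mathcal V_n$. Property $(*)$ still holds. The function in the proof of Theorem 2.3 dominates on all nonempty finite sets, including singletons. So the first paragraph of the proof of Proposition 2.2 gives the first assertion.

For locally solvable groups, use derived length in place of class. Both directions of Proposition 2.2 carry over: cyclic groups have derived length at most one, and the groups $\Gamma_U$ were chosen with large derived length. Thus, for either class, an epi-universal member exists exactly when there is a $\lambda$-dominant function. □
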